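\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\K{\mathbf K}
\def\CCC{\mathcal C}
\def\HHH{\mathcal H}
\def\MMM{\mathcal M}
\def\PPP{\mathcal P}
\def\RRR{\mathcal R}
\def\aaa{\mathfrak a}
\def\bbb{\mathfrak b}
\def\oo{\mathfrak o}
\def\ii{\mathrm i}
\def\bs{\backslash}
\def\tild{\widetilde}
\def\osc{\operatorname{osc}}
\def\lev{\operatorname{lev}}
\def\trace{\operatorname{trace}}
\def\norm#1{\Vert #1\Vert}
\def\av#1{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Absolute convergence of the twisted trace formula]
{A Short Proof of the Absolute Convergence of the Twisted Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

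\noindent\textbf{Abstract} : We give a short proof of Parab's theorem that both sides of the twisted trace formula are continuous on the space of test functions with integrable derivatives. The geometric half is deduced, for every group and every truncation parameter, from reduction theory, Sobolev's inequality and the Weyl invariance of spherical functions. Parab's error estimate is known to need a correction. We show that it suffices to truncate by the twisted weights, and that the uncorrected estimate holds exactly when the twist fixes every simple root. The spectral half is reduced by Euler's identity to two standard estimates for the connected group.

\medskip
\noindent\textbf{Keywords} : twisted trace formula, truncation, reduction theory

\noindent\textbf{MSC} : 11F72 (primary), 11F70, 22E55 (secondary).

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arthur's trace formula for a connected reductive group $G$ equates a sum over classes of rational elements with a sum-integral over automorphic representations \cite{A78,A81}. Base change and endoscopy call for a version in which the test function lives on another component $\tild G$ of a disconnected group. This twisted formula comes from the seminar of Clozel, Labesse and Langlands, and its standard account is the book of Labesse and Waldspurger \cite{LW}. In these sources the test function has compact support, which excludes the functions whose traces are $L$-functions.

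For connected groups, Finis and Lapid \cite{FL11a,FL16} on the geometric side, and Finis, Lapid and M\"uller \cite{FL11b,FLM} on the spectral side, replaced compact support by integrability of all derivatives. Parab \cite[Theorems 4.1 and 7.2]{Par} gave the twisted version. His geometric theorem confines the truncation parameter to a line and depends on a Root Cone Lemma, which he checks for split groups type by type, with a computer for $E_6$. Two recent papers complete this work. M\"uller and Wakatsuki \cite{MW} point out an error in the spectral argument and give a full proof, through induced fans and a twisted form of the combinatorial formula of \cite{FL11b,FLM}. Wakatsuki \cite{Wak} removes both geometric restrictions. He also shows by an example on $\mathrm{GL}_3$ that Parab's error estimate must be revised, and revises it by adding terms to the main kernel. His proof builds on Finis--Lapid. It passes through Arthur's partition, the functions $\tild\sigma_Q^R$ and alternating sums over unipotent radicals, and bounds the remaining integrals using the Abel transform and a point of the Weyl polytope chosen according to the truncation parameter.

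Here we prove the two halves again, as Theorems \ref{geom} and \ref{spec}. The geometric proof occupies Sections \ref{s:prelim}--\ref{s:proofs} and quotes no convergence theorem, not even for connected groups or compact support. It rests on three observations.
\begin{enumerate}
\item The average of the kernel over a Bruhat cell is homogeneous under the split torus. It can therefore be estimated with one variable in a compact set, where the discreteness of $G(\Q)$ is enough. This replaces the Mellin transforms and the analytic continuation of intertwining operators in \cite{FL11a,FL16,Par}, and no root cone arises.
\item A partition of unity made from Siegel sets, independent of the truncation parameter, puts all terms of the truncated kernel on one space. This replaces Arthur's partition and the functions $\tild\sigma_Q^R$.
\item At each point it is enough to pair the parabolic subsets along a single orbit of simple roots. The mean value theorem then replaces the estimates for alternating sums, and still gives the full exponent $e^{-d(T)}$.
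\end{enumerate}
The use of Sobolev majorants and of Bruhat cells is taken from \cite{FL11a,FL16}, as are the coordinates that track the level. The Abel transform and the Weyl polytope were brought to this problem in \cite{Wak}. The mean value step is the first-order case of approximation by the constant term \cite[\S I.2]{MoW}. Like Parab, we treat coarse classes, and not the finer expansions of \cite{FL16,Wak}.

Our correction of the error estimate differs from Wakatsuki's: the main term remains the integral of the plain kernel, over a domain cut out by the twisted weights. In Section \ref{s:compare} we show that this gives Parab's estimate as printed for every $\tild G$ for which that estimate is true.

Section \ref{s:spec} treats the spectral side. As in \cite{FLM,Par}, its analytic input consists of M\"uller's trace class estimate and a bound for rank one intertwining operators. Both concern $G$ alone, and we quote them. What is shortened there is the combinatorial step.

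\section{Notation}

Let $G$ be the identity component of a reductive group over $\Q$, and let $\tild G$ be a component having a rational point. Other number fields are covered by restriction of scalars.

\begin{itemize}
\item $P_0=M_0N_0$ is a minimal parabolic subgroup, $W$ is the Weyl group, and $\K=\K_\infty\K_f$ is a maximal compact subgroup of $G(\A)$ admissible relative to $M_0$ \cite[\S1]{A81}.
\item $G(\A)=A_G\times G^1$, where $G^1=G(\A)^1$, and $[G]=G(\Q)\bs G^1$.
\item $B=N_0(\A)M_0(\A)^1$, a unimodular group. The compact quotients $[B]=P_0(\Q)\bs B$ and $[N]=N(\Q)\bs N(\A)$, for $N$ unipotent, have volume $1$.
\item $\aaa=\aaa_0^G$ has dimension $r$. The set of simple roots is $\Delta$, the basis dual to the coroots $\alpha^\vee$ is $(\varpi_\alpha)$, and $\rho$ is the half-sum of the positive roots with multiplicities. Put $d(T)=\min_{\alpha\in\Delta}\alpha(T)$.
\item Every $x\in G^1$ can be written $x=be^Xk$ with $b\in B$, $X\in\aaa$, $k\in\K$. Then $H(x)=X$ and $dx=e^{-2\rho(X)}db\,dX\,dk$.
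\item For a standard parabolic subgroup $P=M_PN_P$, the simple roots of $M_P$ form the set $\Delta^P$.
\item For $w\in W$ with representative $n_w\in G(\Q)$, let $C_w=P_0(\Q)n_wP_0(\Q)$. Let $S(w)$ be the set of simple roots occurring in a reduced word for $w$. Thus $P(\Q)$ is the disjoint union of the $C_w$ with $S(w)\subseteq\Delta^P$.
\end{itemize}

The twist brings in the following objects.

\begin{itemize}
\item $\delta_0\in\tild G(\Q)$ is such that $\theta=\operatorname{Ad}(\delta_0)$ preserves $P_0$ and $M_0$. It need not preserve $\K$. We give $\aaa$ an inner product invariant under $W$ and $\theta$, with unit ball $\D$. The projection of $X$ to the fixed space $\aaa^\theta$ is $\bar X$.
\item $\Delta_1,\dots,\Delta_\ell$ are the $\theta$-orbits in $\Delta$, so that $\ell=a_{\tild P_0}-a_{\tild G}$. The averages of $\alpha$ and of $\varpi_\alpha$ over $\alpha\in\Delta_i$ are $\tild\alpha_i$ and $\tild\varpi_i$.
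\item For $X\in\aaa$ put
\[ m_i(X)=\min_{\alpha\in\Delta_i}\alpha(X),\qquad
\osc(X)=\sum_{i=1}^\ell\Big(\max_{\alpha\in\Delta_i}\alpha(X)-m_i(X)\Big). \]
Clearly
\begin{equation}\label{osc}
\norm{X-\bar X}\ll\osc(X),\qquad \tild\alpha_i(X)\le m_i(X)+\osc(X).
\end{equation}
\item For $I\subseteq\{1,\dots,\ell\}$, define $P_I$ by $\Delta^{P_I}=\bigcup_{i\notin I}\Delta_i$. The standard parabolic subsets of $\tild G$ are the $\tild P_I=P_I\delta_0$. We write $\hat\tau_I$ for $\hat\tau_{\tild P_I}$, the characteristic function of $\{X:\tild\varpi_i(X)>0\text{ for all }i\in I\}$.
\item $\omega$ is a unitary character of $G(\A)$ trivial on $A_GG(\Q)$. It is trivial on the connected semisimple group $G_{\rm der}(\R)^0$, hence on $e^\aaa$ and, by density of $N_0(\Q)N_0(\R)$, on $N_0(\A)$.
\end{itemize}

We write $t^+=\max(t,0)$. In Sections \ref{s:prelim}--\ref{s:proofs}, implied constants depend only on the data above unless we say otherwise.

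\section{Preliminaries}\label{s:prelim}

\subsection{The test functions}

Let $K\subseteq\K_f$ be an open subgroup. The Fr\'echet space $\CCC(\tild G(\A),K)$ consists of the smooth right $K$-invariant functions $f$ for which all the norms
\[ \norm f_n=\sum_{\deg D\le n}\norm{f*D}_{L^1(\tild G(\A))} \]
are finite. Here $D$ runs over a monomial basis of $\mathcal U(\mathfrak g)$, acting by right derivatives. The compactly supported functions are dense. The geometric side depends only on $f^1(y)=\int_{A_G}f(zy)\,dz$, for $y\in G^1\delta_0$.

Fix a faithful rational representation of $G$. Let $\lev(K)$ be the least $q$ such that $K$ contains the principal congruence subgroup of level $q$. Put
\[ \mu_0(f)=[\K_f:K]\,\norm f_{\dim G+1},\qquad \mu(f)=\lev(K)\,\mu_0(f). \]
The index $[\K_f:K]$ is bounded by a polynomial in $\lev(K)$.

Let $U$ be the closed unit ball for a left invariant Riemannian metric on the identity component of $G(\R)\cap G^1$, and define
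\[ f^\sharp(y)=\sup_{g\in U}\sum_{\deg D\le1}|(f*D)^1(yg)|. \]

\begin{lemma}\label{sobolev}
Let $C\subseteq G^1$ be compact. For $x\in G^1$ and $x'\in C$,
\[ \int_{G^1\delta_0}\sup_{g\in C}f^\sharp(yg)\,dy\ll_C\mu_0(f),\qquad
\sum_{\gamma\in\tild G(\Q)}f^\sharp(x^{-1}\gamma x')\ll_C\mu_0(f). \]
\end{lemma}

\begin{proof}
By Sobolev's inequality and right $K$-invariance,
\[ \sup_{g\in C}f^\sharp(yg)\ll[\K_f:K]\sum_{\deg D\le\dim G+1}\int_{C'}|(f*D)^1(yg)|\,dg,
\qquad C'=CUU\K_f. \]
Integrate this over $y$, or sum it over $y=x^{-1}\gamma$. In the second case the sets $\gamma C'$ overlap with multiplicity at most $\#(G(\Q)\cap C'C'^{-1})$.
\end{proof}

If $\Delta$ is empty, then $[G]$ is compact and this lemma settles the geometric side. We assume that $\Delta\ne\emptyset$ until Section \ref{s:spec}.

\subsection{Reduction theory}

We use two classical facts; see \cite[Chapter 3]{LW} or \cite[\S\S5--6]{A78}. First, $\varpi_\alpha(H(n_wn))$ is bounded above for $n\in N_0(\A)$. Second, we can fix $c>0$ with the following property. For standard $P$, let $\chi_P$ be the characteristic function of $\{x:\alpha(H(x))>-c\text{ for all }\alpha\in\Delta^P\}$. Then the denominator in
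\[ \eta_P(x)=\chi_P(x)\Big/\sum_{\gamma\in P_0(\Q)\bs P(\Q)}\chi_P(\gamma x) \]
is finite and nonzero. Thus $0\le\eta_P\le\chi_P$ and
\begin{equation}\label{unity}
\sum_{\gamma\in P_0(\Q)\bs P(\Q)}\eta_P(\gamma x)=1.
\end{equation}

\begin{lemma}\label{height}
Let $w\in W$ and $Y\in\aaa$, with $\alpha(Y)\ge-O(1)$ for all $\alpha\in S(w)$.
\begin{enumerate}
\item $\rho(Y-wY)\ge\sum_{\alpha\in S(w)}\alpha(Y)-O(1)$.
\item If $\gamma\in C_w$ and $H(x)=Y$, then
\[ H(\gamma x)=Y-\sum_{\alpha\in S(w)}t_\alpha\alpha^\vee\qquad\text{with}\quad t_\alpha\ge\alpha(Y)-O(1). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a reduced word $w^{-1}=s_{\alpha_1}\cdots s_{\alpha_p}$, and put $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$. Then $\lambda-w^{-1}\lambda=\sum_j\lambda(\alpha_j^\vee)\beta_j$. Each $\beta_j$ is a sum of elements of $S(w)$, and $\alpha_j$ is one of them if it does not occur earlier in the word. So for fixed dominant $\lambda$,
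\[ \lambda(Y-wY)\ge\sum_{\alpha\in S(w)}\lambda(\alpha^\vee)\alpha(Y)-O(1). \]
Since $\rho(\alpha^\vee)\ge1$, this gives (1).

For (2), put $t_\alpha=\varpi_\alpha(Y-H(\gamma x))$. If $\alpha\notin S(w)$, then $\gamma$ lies in the maximal parabolic subgroup attached to $\alpha$, so $t_\alpha=0$. If $\alpha\in S(w)$, write $H(\gamma x)=wY+H(n_wn)$ with $n\in N_0(\A)$, and take $\lambda=\varpi_\alpha$ above.
\end{proof}

\begin{lemma}\label{agree}
There is $c'>0$ such that $\eta_P(x)=\eta_Q(x)$ whenever $Q\subseteq P$ are standard and $\alpha(H(x))>c'$ for all $\alpha\in\Delta^P\smallsetminus\Delta^Q$.
\end{lemma}

\begin{proof}
The numerators agree, and we may assume that they equal $1$. Suppose that $\gamma\in C_w$ and that the roots of $S(w)$ exceed $-c$ at both $H(x)$ and $H(\gamma x)$. Lemma \ref{height}(2), applied to $(\gamma,x)$ and to $(\gamma^{-1},\gamma x)$, gives $\alpha(H(x))-O(1)\le t_\alpha\le O(1)$. Hence
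\[ \alpha(H(x))=O(1)\quad(\alpha\in S(w)),\qquad H(\gamma x)=H(x)+O(1). \]
Let $c'$ be large. By the first relation, any $\gamma\in P(\Q)$ with $\chi_P(\gamma x)=1$ lies in $Q(\Q)$. By the second, any $\gamma\in Q(\Q)$ with $\chi_Q(\gamma x)=1$ has $\chi_P(\gamma x)=1$. So the denominators agree.
\end{proof}

\section{The geometric side}\label{s:geom}

\subsection{Statement of the theorem}

Let $\oo$ run over the coarse classes of $\tild G(\Q)$, defined by $G(\Q)$-conjugacy of semisimple parts. We use only that $\oo$ is stable under conjugation and that $\tild P(\Q)\cap\oo=(\tild M_P(\Q)\cap\oo)N_P(\Q)$. For $P=P_I$ put
\begin{align*}
k_{I,\oo}(x)&=\omega(x)\int_{[N_P]}\sum_{\gamma\in\tild P(\Q)\cap\oo}f^1(x^{-1}\gamma nx)\,dn\\
&=\omega(x)\sum_{\gamma\in\tild M_P(\Q)\cap\oo}\int_{N_P(\A)}f^1(x^{-1}\gamma nx)\,dn.
\end{align*}
By Lemma \ref{sobolev} this converges absolutely, even after summing over $\oo$. It is left invariant under $P(\Q)N_P(\A)$. The plain kernel is $k_\oo=k_{\emptyset,\oo}$, and the truncated kernel of \cite{LW} is
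\[ k^T_\oo(x)=\sum_I(-1)^{|I|}\sum_{\xi\in P_I(\Q)\bs G(\Q)}\hat\tau_I(H(\xi x)-T)\,k_{I,\oo}(\xi x). \]
For each $x$ the factor $\hat\tau_I$ makes the sum over $\xi$ finite. Let $J^T_\oo(f)$ and $J^T(f)$ be the integrals over $[G]$ of $k^T_\oo$ and of $\sum_\oo k^T_\oo$. Finally, let $\tild F^T$ be the characteristic function of
\[ \{x\in[G]:\ \tild\varpi_i(H(\gamma x)-T)\le0\ \text{ for all }\gamma\in G(\Q)\text{ and all }i\}. \]

\begin{theorem}\label{geom}
Let $f\in\CCC(\tild G(\A),K)$, and let $T\in\aaa$ be arbitrary.
\begin{enumerate}
\item The integrals $J^T(f)$ and $J^T_\oo(f)$ converge absolutely. In fact $\sum_\oo\int_{[G]}|k^T_\oo|\ll_T\mu(f)$.
\item They are polynomials in $T$ of degree at most $\ell$. The absolute values of their coefficients, summed over $\oo$, are $\ll\mu(f)$.
\item We have
\[ \sum_\oo\Big|J^T_\oo(f)-\int_{[G]}\tild F^Tk_\oo\Big|
\le\sum_\oo\int_{[G]}\big|k^T_\oo-\tild F^Tk_\oo\big|
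\ll\mu(f)\,(1+\norm T)^r\,e^{-d(T)}. \]
\item $J^T(f)=\sum_\oo J^T_\oo(f)$.
\end{enumerate}
The implied constants do not depend on $K$, so the bounds are polynomial in the level.
\end{theorem}

The proof is given in \S\ref{ss:main}.

\subsection{A lemma on polynomials}

The next lemma is a form of Arthur's argument for polynomiality \cite[\S2]{A81}.

\begin{lemma}\label{poly}
Let $v_1,\dots,v_\ell$ be linearly independent vectors in a Euclidean space. For each $I\subseteq\{1,\dots,\ell\}$, let $\Psi_I$ be a Borel function invariant under translation by $\R v_i$ for all $i\in I$. For $t\in\R^\ell$ put
\[ \Phi(t,X)=\sum_I(-1)^{|I|}\Psi_I(X)\prod_{i\in I}\mathbf 1[\langle v_i,X\rangle>t_i]. \]
Suppose that for $t$ in any bounded set the functions $\Phi(t,\cdot)$ have a common integrable majorant. Then $J(t)=\int\Phi(t,X)\,dX$ is a polynomial of degree at most $\ell$.
\end{lemma}

\begin{proof}
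We use induction on $\ell$, the case $\ell=0$ being trivial. Rescale so that $\norm{v_1}=1$, and write $X=X'+sv_1$ with $X'\perp v_1$. Let $\Phi'$ and $J'$ be formed on $v_1^\perp$ from the projections of $v_2,\dots,v_\ell$ and the functions $\Psi_{I\cup\{1\}}$. With $\kappa=(\langle v_i,v_1\rangle)_{i\ge2}$ we have, for $a<b$,
\[ \Phi((b,t'),X)-\Phi((a,t'),X)=\mathbf 1[a<s\le b]\;\Phi'(t'-s\kappa,X'). \]
Taking $(a,b)=(0,1)$ and averaging a majorant of $\Phi$ over $s\in(0,1]$ shows that $\Phi'$ satisfies the hypothesis. Integration gives $J(b,t')-J(a,t')=\int_a^bJ'(t'-s\kappa)\,ds$. So $\partial J/\partial t_1$ is a polynomial of degree less than $\ell$, and likewise for the other variables.
\end{proof}

\subsection{Two estimates}

Put
\[ u_{I,\oo}=\eta_{P_I}k_{I,\oo},\qquad
u^T_\oo(x)=\sum_I(-1)^{|I|}\hat\tau_I(H(x)-T)\,u_{I,\oo}(x). \]
By \eqref{unity},
\begin{equation}\label{unfold}
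k^T_\oo(x)=\sum_{\xi\in P_0(\Q)\bs G(\Q)}u^T_\oo(\xi x).
\end{equation}
For a family $u=(u_\oo)$ of functions on $P_0(\Q)\bs G^1$, and likewise for a single function, define
\[ \av u(X)=e^{-2\rho(X)}\int_{[B]}\int_\K\sum_\oo|u_\oo(be^Xk)|\,dk\,db. \]
The integral of $\av u$ over $\aaa$ is the sum of the $L^1$ norms of the $u_\oo$.

The following two theorems are proved in Section \ref{s:proofs}. The first is all that we need for Theorem \ref{geom}, and it will be deduced from the second.

\begin{theorem}\label{pair}
For all $X\in\aaa$, all $I$ and all $i\notin I$,
\begin{align}
\av{u_I}(X)&\ll\mu_0(f)\,e^{-\osc(X)},\label{one}\\
\av{u_I-u_{I\cup\{i\}}}(X)&\ll\mu(f)\,e^{-\tild\alpha_i(X)}.\label{two}
\end{align}
\end{theorem}

\begin{theorem}\label{cell}
Let $\phi\ge0$ be an integrable bi-$\K$-invariant function on $G^1$. For $w\in W$ and $X,Y\in\aaa$ put
\[ \Theta_w(X,Y)=\int_{[B]}\int_{[B]}\sum_{\gamma\in C_w}\phi(e^{-X}b^{-1}\gamma b'e^Y)\,db\,db'. \]
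If $\alpha(Y)>-c$ for all $\alpha\in S(w)$, then
\[ \int_\D\Theta_w(X,Y+Y')\,dY'\ll\norm\phi_{L^1}
\exp\Big(2\rho(Y)-\sum_{\alpha\in S(w)}\alpha(Y)-\sum_{\alpha\in\Delta\smallsetminus S(w)}\alpha(Y-X)^+\Big). \]
\end{theorem}

\subsection{Proof of Theorem \ref{geom}}\label{ss:main}

Let $R\in\aaa$ be the vector with $\alpha(R)=1$ for all $\alpha\in\Delta$. Then $\tild\varpi_i(R)>0$. For $X\in\aaa$ put
\[ t=t(X)=\max_i\frac{\tild\varpi_i(X-T)}{\tild\varpi_i(R)},\qquad
E(X)=\max\big(\osc(X),\ d(T)+t^+\big). \]

\emph{Support.} We claim that if $\av{u^T}(X)\ne0$, then
\begin{equation}\label{support}
\norm{\bar X}\ll1+\norm T+t^+,\qquad \norm X\ll1+\norm T+\big(E(X)-d(T)\big).
\end{equation}
Put $\Lambda=1+\norm T+t^+$. For every $i$ we have $\tild\varpi_i(X)\le O(\Lambda)$. Some term $I$ of $u^T$ is nonzero at a point above $X$. For $i\in I$ this gives $|\tild\varpi_i(X)|\ll\Lambda$, and for $i\notin I$ it gives $\tild\alpha_i(X)>-c$. In both cases $\tild\alpha_i(X)\tild\varpi_i(X)\le O(\Lambda\norm{\bar X})$. Now $\norm{\bar X}^2$ is a fixed positive combination of these products, so $\norm{\bar X}\ll\Lambda$. The second bound follows from \eqref{osc}.

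\emph{Decay.} We claim that
\begin{equation}\label{decay}
\av{(1-\tild F^T)u^T}(X)\ll\mu(f)\,e^{-E(X)}.
\end{equation}
In view of \eqref{one}, it suffices to prove the bound $\mu(f)e^{-d(T)-t^+}$. Distinct simple roots have nonpositive inner product, so
\begin{equation}\label{obtuse}
\tild\alpha_i=\sum_ja_{ij}\tild\varpi_j,\qquad a_{ij}\le0\text{ for }j\ne i.
\end{equation}

Suppose that $t>0$, and let $i$ attain the maximum defining $t$. At $X-T-tR$ every $\tild\varpi_j$ is nonpositive and $\tild\varpi_i$ vanishes. So \eqref{obtuse} gives $\tild\alpha_i(X)\ge d(T)+t$. Since $\tild\varpi_i(X-T)>0$, at points above $X$ we have
\[ u^T=\sum_{I\not\ni i}(-1)^{|I|}\hat\tau_I(X-T)\,(u_I-u_{I\cup\{i\}}), \]
and \eqref{two} gives the bound.

Suppose that $t\le0$, so that $u^T=u_\emptyset$ above $X$. We may assume that there is $x$ with $H(x)=X$, $\chi_G(x)=1$ and $\tild F^T(x)=0$. Then for some $\gamma$ and $i$,
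\[ \tild\varpi_i(H(\gamma x)-T)>0\ge\tild\varpi_i(X-T). \]
Apply Lemma \ref{height}(2). All the $t_\alpha$ are bounded below, so $\tild\varpi_i(X-T)=O(1)$, and \eqref{obtuse} gives $\tild\alpha_i(X)\ge d(T)-O(1)$. Moreover $t_\alpha<0$ for some $\alpha\in\Delta_i$, so $m_i(X)\le O(1)$. By \eqref{osc} we get $\osc(X)\ge d(T)-O(1)$, and \eqref{one} gives the bound.

\emph{Integration.} Where $\tild F^T=1$, only $I=\emptyset$ contributes to $k^T_\oo$. Hence $k^T_\oo-\tild F^Tk_\oo=(1-\tild F^T)k^T_\oo$. By \eqref{unfold}, the middle term of (3) is at most the integral over $\aaa$ of the left side of \eqref{decay}. Split this integral according to the integer part $j\ge0$ of $E(X)-d(T)$. By \eqref{support} it is
\[ \ll\mu(f)\sum_{j\ge0}(1+\norm T+j)^re^{-d(T)-j}\ll\mu(f)(1+\norm T)^re^{-d(T)}. \]

Next, $\av{\tild F^Tu^T}(X)$ vanishes unless $t\le0$ and $\norm{\bar X}\ll1+\norm T$, and it is bounded by \eqref{one}. Combining this with \eqref{osc}, \eqref{support} and \eqref{decay}, we find $\varepsilon>0$ such that
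\begin{equation}\label{dominate}
\av{u^T}(X)\ll\mu(f)\,e^{-\varepsilon\norm X}
\end{equation}
uniformly for $T$ in any bounded set. This proves (1) and (4), and completes (3).

Finally, \eqref{unfold} gives
\[ J^T_\oo(f)=\int_\aaa\sum_I(-1)^{|I|}\hat\tau_I(X-T)\Psi_I(X)\,dX,\qquad
\Psi_I(X)=e^{-2\rho(X)}\int_{[B]}\int_\K u_{I,\oo}(be^Xk)\,dk\,db. \]
Let $v_i\in\aaa^\theta$ be the vector representing $\tild\varpi_i$. Let $i\in I$, $Z\in\R v_i$ and $P=P_I$. Then $e^Z$ centralizes $\tild M_P$, so $u_{I,\oo}(ne^Zx)=e^{2\rho(Z)}u_{I,\oo}(x)$ for $n\in N_P(\A)$. As $be^Z\in N_P(\A)e^Zb$, it follows that
\begin{equation}\label{invariant}
\Psi_I(X+Z)=\Psi_I(X).
\end{equation}
By \eqref{dominate} and Lemma \ref{poly}, $J^T_\oo(f)$ is a polynomial of degree at most $\ell$. Its coefficients are fixed linear combinations of its values at finitely many points, so (2) follows from (1) and (4). \qed

\section{Proofs of Theorems \ref{pair} and \ref{cell}}\label{s:proofs}

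\subsection{Reduction of Theorem \ref{pair} to Theorem \ref{cell}}

Let $P=P_I$. The group $B\cap M_P(\A)$ acts transitively on the compact space $P_0(\Q)N_P(\A)\bs B$. Fix a compact subset $\Omega$ of this group whose elements suffice to carry any point to any other. For $S(w)\subseteq\Delta^P$ put
\[ k^\sharp_w(x)=\int_{[N_P]}\sum_{\gamma\in C_w}f^\sharp(x^{-1}\gamma\delta_0nx)\,dn. \]
This function is left invariant under $P_0(\Q)N_P(\A)$. We claim that if $\alpha(X)>-c$ for all $\alpha\in\Delta^P$, then
\begin{equation}\label{cellbound}
\av{k^\sharp_w}(X)\ll\mu_0(f)\exp\Big(-\osc(X)-\sum_{i:\ \Delta_i\cap S(w)\ne\emptyset}m_i(X)\Big).
\end{equation}

For such $X$ the sets $e^{\D}(e^{-X}\Omega e^X)\K$ lie in one compact set $C$, which we take to be left invariant under $\theta^{-1}(\K)$. Put
\[ \phi_1(g)=\sup_{g'\in C}f^\sharp(g\delta_0g'),\qquad \phi(g)=\int_\K\phi_1(k^{-1}g)\,dk. \]
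Then $\phi$ is bi-$\K$-invariant, and $\norm\phi_{L^1}\ll\mu_0(f)$ by Lemma \ref{sobolev}. Let $x=be^Xk$. For every $b'\in B$ and $X'\in\D$ we have $x\in P_0(\Q)N_P(\A)\,b'e^{X+X'}C$. Using this for the right-hand $x$ in the definition of $k^\sharp_w$, we get
\[ k^\sharp_w(x)\le\int_{[N_P]}\sum_{\gamma\in C_w}\phi_1\big(x^{-1}\gamma\,\theta(nb')\,e^{\theta X+\theta X'}\big)\,dn. \]
Average over $b'\in[B]$, which absorbs the integral over $n$, and then over $X'$, $b$ and $k$. This gives
\[ \av{k^\sharp_w}(X)\ll e^{-2\rho(X)}\int_\D\Theta_w(X,\theta X+Y')\,dY'. \]
Theorem \ref{cell} applies with $Y=\theta X$, because $\Delta^P$ is $\theta$-stable. Also $\rho(Y)=\rho(X)$.

It remains to bound the two sums in its exponent from below, one orbit at a time. List $\Delta_i$ periodically as $\alpha_j=\alpha_0\circ\theta^j$, and put $x_j=\alpha_j(X)$. The root $\alpha_j$ contributes $x_{j+1}$ if it lies in $S(w)$, and $(x_{j+1}-x_j)^+$ otherwise. If $\Delta_i$ does not meet $S(w)$, the total is at least $\max x_j-\min x_j$. If it does, let $x_p$ be the maximum, and let $j<p$ be the last index with $\alpha_j\in S(w)$. The contributions of $\alpha_j,\dots,\alpha_{p-1}$ add up to at least $x_p$, and each of the others is at least $-c$. So the total is at least $\max x_j-O(1)$. This proves \eqref{cellbound}.

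The numbers $m_i(X)$ occurring in \eqref{cellbound} exceed $-c$, and $\sum_\oo|u_{I,\oo}|\le\chi_P\sum_wk^\sharp_w$. This proves \eqref{one}.

We turn to \eqref{two}. Put $Q=P_{I\cup\{i\}}$ and $q=\lev(K)$, and let $c''\ge c'$ be a large constant. If $m_i(X)\le\log q+c''$, then \eqref{two} follows from \eqref{one} and \eqref{osc}. So assume that $m_i(X)>\log q+c''$. By Lemma \ref{agree}, $\eta_P=\eta_Q$ above $X$, and we may therefore assume that $\alpha(X)>-c$ on $\Delta^P$. By \eqref{cellbound} and \eqref{osc}, it is enough to prove that for $x=be^Xk$,
\begin{equation}\label{difference}
\sum_\oo|k_{I,\oo}(x)-k_{I\cup\{i\},\oo}(x)|\ll
\sum_{\substack{S(w)\subseteq\Delta^P\\ S(w)\cap\Delta_i\ne\emptyset}}k^\sharp_w(x)
+qe^{-m_i(X)}\sum_{S(w)\subseteq\Delta^Q}k^\sharp_w(x).
\end{equation}
Both sides are left invariant under $P_0(\Q)N_P(\A)$, so we take $b\in\Omega$.

The first sum accounts for the terms of $k_{I,\oo}$ with $\gamma\notin\tild Q(\Q)$. Let $V=N_Q\cap M_P$. What remains of the difference is $\omega(x)\int_{[V]}(\psi_\oo(1)-\psi_\oo(v))\,dv$, where
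\[ \psi_\oo(v)=\int_{[N_P]}\sum_{\gamma\in\tild Q(\Q)\cap\oo}f^1(x^{-1}\gamma nx\cdot x^{-1}vx)\,dn. \]
Choose a rational basis $Z_1,\dots,Z_p$ of $\operatorname{Lie}V$ adapted to a central series. Since $\A=\Q+([0,q]\times q\hat{\mathbb Z})$, induction along the series shows that every point of $[V]$ has a representative
\[ v=\exp(s_1Z_1)\cdots\exp(s_pZ_p),\qquad s_j\in[0,q]\times q\hat{\mathbb Z}. \]
The finite part of $x$ lies in a fixed compact set. Hence, after multiplying the $Z_j$ by a fixed integer, the finite part of $x^{-1}vx$ is congruent to $1$ modulo $q$, and so lies in $K$. At the real place $b$ normalizes $V$. Every root in $V$ is a sum of elements of $\Delta^P$, at least one of them in $\Delta_i$, so its value at $X$ is at least $m_i(X)-O(1)$. Thus the real part of $x^{-1}vx$ is at distance $O(qe^{-m_i(X)})$ from $1$. It lies in $U$ because $c''$ is large. The mean value theorem now gives
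\[ |f^1(y\cdot x^{-1}vx)-f^1(y)|\ll qe^{-m_i(X)}f^\sharp(y), \]
and \eqref{difference} follows. \qed

\subsection{Proof of Theorem \ref{cell}}

\emph{Unfolding.} Put $h(Z)=e^{-2\rho(Z)}\int_B\phi(be^Z)\,db$. For any $g\in G^1$,
\[ \int_B\phi(e^{-X}bg)\,db=e^{2\rho(H(g))}h(H(g)-X). \]
Therefore
\begin{equation}\label{first}
\Theta_w(X,Y)=\int_{[B]}\sum_{\gamma\in P_0(\Q)\bs C_w}e^{2\rho(H(\gamma be^Y))}\,h\big(H(\gamma be^Y)-X\big)\,db.
\end{equation}
Let $N^w=N_0\cap n_w^{-1}N_0n_w$. The cosets $P_0(\Q)\bs C_w$ are represented by $n_wn$ with $n\in N^w(\Q)\bs N_0(\Q)$. Write $b=nm$ with $n\in N_0(\A)$ and $m\in M_0(\A)^1$. The sum and the integral over $[N_0]$ combine into an integral over $N^w(\A)\bs N_0(\A)$. Conjugation by $me^Y$ multiplies the measure on this quotient by $e^{\rho(Y-wY)}$, and $H(n_wme^Yn)=wY+H(n_wn)$. So for any Borel function $h\ge0$, the right side of \eqref{first} equals
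\begin{equation}\label{second}
e^{\rho(Y+wY)}\int_\aaa h(Z+wY-X)\,d\nu_w(Z).
\end{equation}
Here $\nu_w$ is the image of the measure $e^{2\rho(H(n_wn))}dn$ on $N^w(\A)\bs N_0(\A)$ under $n\mapsto H(n_wn)$.

\emph{The measure $\nu_w$.} We claim that
\begin{equation}\label{nu}
\nu_w(X+\D)\ll1\qquad\text{for all }X\in\aaa.
\end{equation}
Apply \eqref{first} and \eqref{second} with $Y=0$ to one fixed $\phi$, chosen bounded and compactly supported, with $h\ge1$ on $\D$. This gives $\nu_w(X+\D)\le\Theta_w(X,0)$. In the definition of $\Theta_w(X,0)$ we may keep $b'$ in a compact set. The $\gamma$ that contribute then lie in a left translate of a fixed compact set $C$, and there are at most $\#(G(\Q)\cap C^{-1}C)$ of them. This proves \eqref{nu}.

\emph{Decay of $h$.} Return to a general $\phi$. If $\zeta$ is a sum of distinct simple roots, then
\begin{equation}\label{abel}
\int_\aaa h(Z)e^{\zeta(Z)}\,dZ\le|W|\,\norm\phi_{L^1}.
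\end{equation}
To see this, let $\varphi_\lambda(g)=\int_\K e^{(\rho+\lambda)(H(kg))}dk$, so that $\int_\aaa he^{\rho+\lambda}=\int_{G^1}\phi\,\varphi_\lambda$. The Weyl invariance of zonal spherical functions \cite{HC,Car} gives $\varphi_{s\lambda}=\varphi_\lambda$ for $s\in W$. (At a place $v$, take a minimal $\Q_v$-parabolic subgroup inside $P_0$, and let $\rho'_v$ be the half-sum of its roots in $M_0$. The local factor of $\varphi_\lambda$ has parameter $\lambda-\rho'_v$, and $s$ lifts to an element of the local Weyl group fixing $\rho'_v$.) Hence $\varphi_{-s\rho}=\varphi_{-\rho}=1$, and $\int he^{\rho-s\rho}=\norm\phi_{L^1}$ for every $s$. On the other hand, counting roots with multiplicity,
\[ \zeta(Z)\le\sum_{\beta>0}\beta(Z)^+=\max_{s\in W}(\rho-s\rho)(Z). \]
So $e^\zeta\le\sum_se^{\rho-s\rho}$, which proves \eqref{abel}.

\emph{Conclusion.} Let $\zeta$ be the sum of the simple roots $\alpha\notin S(w)$ with $\alpha(Y-X)>0$. Then $\zeta(\alpha^\vee)\le0$ for $\alpha\in S(w)$. By Lemma \ref{height}(2),
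\[ \zeta\big(H(\gamma be^{Y+Y'})-X\big)\ge\zeta(Y-X)-O(1)\qquad(\gamma\in C_w,\ b\in B,\ Y'\in\D). \]
So in \eqref{first} for $\Theta_w(X,Y+Y')$ we may replace $h$ by $h_1=e^{-\zeta(Y-X)}he^\zeta$, at the cost of a constant factor. Pass to \eqref{second} and integrate over $Y'\in\D$. By \eqref{nu} and \eqref{abel},
\begin{align*}
\int_\D\Theta_w(X,Y+Y')\,dY'
&\ll e^{\rho(Y+wY)}\int_\aaa h_1(Z)\,\nu_w(Z+X-wY+\D)\,dZ\\
&\ll\norm\phi_{L^1}\,e^{2\rho(Y)-\rho(Y-wY)-\zeta(Y-X)}.
\end{align*}
Lemma \ref{height}(1) finishes the proof. \qed

\section{Comparison with Arthur's truncation}\label{s:compare}

Part (3) of \cite[Theorem 4.1]{Par} has Arthur's function $F^T=F^G(\cdot,T)$ in place of $\tild F^T$, with $T$ a large multiple of the sum of the positive coroots. For large $d(T)$, and up to a null set, $F^T$ is defined by the conditions $\varpi_\alpha(H(\gamma x)-T)\le0$ for all $\gamma\in G(\Q)$ and $\alpha\in\Delta$; see \cite[\S2.1]{FL16}. So $F^T\le\tild F^T$. If $\theta$ fixes every simple root the two functions coincide, and Theorem \ref{geom} contains Parab's statement verbatim.

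In every other case the change is necessary. For $\mathrm{GL}_3$ this phenomenon is exhibited in \cite[Example 3.8]{Wak}. We take $\omega=1$; the middle term of (3) does not depend on $\omega$.

\begin{lemma}
Suppose that $\theta$ moves a simple root. Then there is $f\in C_c^\infty(\tild G(\A))$ such that $J^T(f)-\sum_\oo\int_{[G]}F^Tk_\oo$ does not tend to $0$ as $T\to\infty$ along any $\theta$-fixed ray in the open positive chamber.
\end{lemma}

\begin{proof}
Take $f\ge0$ with $f^1(e^{-Z}\delta_0e^Z)>0$ for $Z\in\D$. Then $\av{u_{\{1,\dots,\ell\}}}>0$ on $\D$. Let $\mathcal E$ be the set of $Z\in\D$ such that $\tild\varpi_i(Z)<0$ for all $i$, but $\varpi_\alpha(Z)>0$ for some $\alpha$. By hypothesis it has positive measure. If $d(T)$ is large and $H(x)\in T+\mathcal E$, then $F^T(x)=0$, while $\tild F^T(x)=1$ by Lemma \ref{height}(2). By \eqref{unity}, \eqref{two} and \eqref{invariant},
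\[ \sum_\oo\int_{[G]}(\tild F^T-F^T)k_\oo\ge\int_{\mathcal E}\av{u_\emptyset}(T+Z)\,dZ
=\int_{\mathcal E}\av{u_{\{1,\dots,\ell\}}}(Z)\,dZ+O_f(e^{-d(T)}). \]
The last integral is a positive constant. Now apply Theorem \ref{geom}(3).
\end{proof}

\section{The spectral side}\label{s:spec}

In this section constants may depend on $K$. We shrink $K$ so that $\omega$ is trivial on it.

\subsection{Intertwining operators}

Fix a Levi subgroup $M\supseteq M_0$, and let $\PPP(M)$ be the set of parabolic subgroups with Levi factor $M$. For $P\in\PPP(M)$ and $\nu\in\ii(\aaa_M^G)^*$, let $\pi_{P,\nu}$ be the representation induced from the twist by $\nu$ of the discrete spectrum of $A_MM(\Q)\bs M(\A)$. It acts on a Hilbert space $\HHH_P$ independent of $\nu$.

The intertwining operators $M_{P'|P}(\nu):\HHH_P\to\HHH_{P'}$ are unitary, commute with $\K$, and satisfy $M_{P''|P}=M_{P''|P'}M_{P'|P}$. If $P$ and $P'$ are adjacent along a root $\beta$, then $M_{P'|P}(\nu)$ is a function of $s=\langle\nu,\beta^\vee\rangle$ alone.

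The space $\HHH_P^K$ is the orthogonal sum of finite dimensional blocks $\HHH_{P,j}$. The index $j=(\sigma,\tau)$ consists of a discrete automorphic representation of $M$ and a $\K_\infty$-type, and we keep only the nonzero blocks. The operators $M_{P'|P}(\nu)$ respect $j$ and are analytic on each block. Let $\square=1-\operatorname{Cas}_G+2\operatorname{Cas}_{\K_\infty}\in\mathcal U(\mathfrak g)$. Then $\pi_{P,\nu}(\square)$ acts on $\HHH_{P,j}$ by a scalar $\lambda_j+\norm\nu^2$. Here $\lambda_j\ge1$ is independent of $P$, and is comparable to $1+|\lambda_\sigma|+|\lambda_\tau|$, where $\lambda_\sigma$ and $\lambda_\tau$ are the Casimir eigenvalues. Put
\[ g_{\beta,j}(s)=\max_{P,P'\text{ adjacent along }\beta}\Big\Vert\frac{d}{ds}M_{P'|P}\Big|_{\HHH_{P,j}}\Big\Vert. \]
We quote two estimates for the connected group $G$. For $n$ large enough,
\begin{equation}\label{inputs}
\sum_j\lambda_j^{-n}\dim\HHH_{P,j}<\infty,\qquad
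\int_{\ii\R}g_{\beta,j}(s)(1+|s|)^{-n}\,|ds|\ll\lambda_j^{\,n}.
\end{equation}
The first is M\"uller's trace class estimate \cite{Mu98}. The second is the rank one estimate of \cite[\S5]{FLM}, which builds on \cite{Mu02}.

\subsection{Twisted $(G,M)$-families}

Let $\tild L$ be a Levi subset with $L\supseteq M$, and put $\bbb=(\aaa_{\tild L}^{\tild G})^*$. For each parabolic subset $\tild Q\supseteq\tild L$, choose $P_Q\in\PPP(M)$ contained in $Q$. Let $\tild S\supseteq\tild L$ be a parabolic subset, let $P\in\PPP(M)$ be contained in $S$, and let $\nu,\Lambda\in\ii\bbb$. Consider
\[ c(\Lambda)=\sum_{\tild Q\in\PPP(\tild L),\ \tild Q\subseteq\tild S}\epsilon_{\tild Q}^{\tild S}(\Lambda)\,c_{\tild Q}(\Lambda),\qquad
c_{\tild Q}(\Lambda)=M_{P_Q|P}(\nu)^{-1}M_{P_Q|P}(\nu+\Lambda). \]
As usual, $\epsilon_{\tild Q}^{\tild S}(\Lambda)$ is the covolume in $\aaa_{\tild L}^{\tild S}$ of the coroots $\alpha^\vee$, $\alpha\in\Delta_{\tild Q}^{\tild S}$, divided by $\prod_\alpha\langle\Lambda,\alpha^\vee\rangle$. The $c_{\tild Q}$ form a twisted $(G,M)$-family, so $c$ extends smoothly to all $\Lambda$; see \cite[\S6]{A81} and \cite[Chapter 2]{LW}. By definition $\MMM_{\tild L}^{\tild S}(P,\nu)=c(0)$.

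\begin{lemma}\label{euler}
Let $m=\dim\aaa_{\tild L}^{\tild S}$. Uniformly in $j$ and $\nu$,
\[ \big\Vert\MMM_{\tild L}^{\tild S}(P,\nu)|_{\HHH_{P,j}}\big\Vert
\ll\sum_{(\beta_1,\dots,\beta_m)}\ \prod_{p=1}^mg_{\beta_p,j}(\langle\nu,\beta_p^\vee\rangle). \]
The sum is over the tuples of reduced roots of $A_M$ in $M_S$ whose coroots are linearly independent as forms on $\bbb$.
\end{lemma}

\begin{proof}
We work on one block and use induction on $m$. For $m=0$ the operator is the identity. Let $m>0$. Only the projection of $\Lambda$ to $\ii(\aaa_{\tild L}^{\tild S})^*$ matters, so take $\Lambda$ in that space. Let $\tild R\supseteq\tild L$ run over the maximal proper parabolic subsets of $\tild S$, and let $e_R$ be the positive unit vector of the line $(\aaa_{\tild R}^{\tild S})^*$. Expanding $\Lambda$ in the basis dual to the coroots of $\Delta_{\tild Q}^{\tild S}$ gives
\[ \epsilon_{\tild Q}^{\tild S}(\Lambda)\,\Lambda=\sum_{\tild R\supseteq\tild Q}\epsilon_{\tild Q}^{\tild R}(\Lambda)\,e_R. \]
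Let $\partial_\Lambda$ be the Euler operator. Since $\epsilon_{\tild Q}^{\tild S}$ is homogeneous of degree $-m$,
\[ (m+\partial_\Lambda)\,c(\Lambda)=\sum_{\tild R}\sum_{\tild Q\subseteq\tild R}\epsilon_{\tild Q}^{\tild R}(\Lambda)\,\partial_{e_R}c_{\tild Q}(\Lambda). \]
For $\tild Q\subseteq\tild R$, the first factor of $M_{P_Q|P}=M_{P_Q|P_R}M_{P_R|P}$ is constant in the direction $e_R$. Letting $\Lambda\to0$, we obtain
\begin{equation}\label{pyramid}
m\,\MMM_{\tild L}^{\tild S}(P,\nu)=\sum_{\tild R}M_{P_R|P}(\nu)^{-1}\,\MMM_{\tild L}^{\tild R}(P_R,\nu)\;\partial_{e_R}M_{P_R|P}(\nu).
\end{equation}
Factor $M_{P_R|P}$ along a chain of adjacent parabolic subgroups inside $S$. By unitarity, the norm of the last factor in \eqref{pyramid} is $\ll\sum_\beta g_{\beta,j}(\langle\nu,\beta^\vee\rangle)$, where $\beta$ runs over the roots in $M_S$ with $\langle e_R,\beta^\vee\rangle\ne0$. The induction hypothesis bounds the middle factor in terms of $m-1$ independent coroots of $M_R$. These vanish at $e_R$, so they remain independent when $\beta^\vee$ is added.
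\end{proof}

Formula \eqref{pyramid} is the operator version of cutting a polytope into pyramids over its facets. The idea of turning volume formulas into products of first derivatives is due to Finis and Lapid \cite{FL11b}, and \eqref{pyramid} is a recursive variant of their formulas.

\subsection{Continuity of the spectral side}

By \cite[\S14.3]{LW}, the spectral side for $f\in C_c^\infty(\tild G(\A))$ is a finite linear combination, with coefficients independent of $f$, of the integrals
\begin{equation}\label{term}
\int_{\ii\bbb}\trace\big(\MMM(\nu)\RRR(\nu,f)\big)\,d\nu.
\end{equation}
They are indexed by $\tild L$, $M$ and $\tild w\in W^{\tild L}(M)_{\rm reg}$, with a choice of $P\in\PPP(M)$. Here
\[ \MMM(\nu)=\MMM_{\tild L}^{\tild G}(P,\nu),\qquad
\RRR(\nu,f)=M_{P|\tild wP}(0)\int_{\tild G(\A)}f(y)\,\tild\pi_\nu(y)\,dy, \]
and $\tild\pi_\nu(y):\HHH_P\to\HHH_{\tild wP}$ is the operator written $\rho_{P,{\rm disc},\nu}(\tild w,y,\omega)$ in \cite{Par}. It is unitary, and
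\begin{equation}\label{equivariant}
\tild\pi_\nu(g_1yg_2)=\omega(g_2)\,\pi_{\tild wP,\nu}(g_1)\,\tild\pi_\nu(y)\,\pi_{P,\nu}(g_2),\qquad g_1,g_2\in G(\A).
\end{equation}
The norms of $\CCC(\tild G(\A),K)$ control right derivatives only. For a general $f$ in this space we therefore put the unbounded factor $\MMM(\nu)$ on the right. We write $\norm\cdot_{\rm tr}$ for the trace norm.

\begin{theorem}\label{spec}
\leavevmode
\begin{enumerate}
\item The map $f\mapsto\int_{\ii\bbb}\norm{\RRR(\nu,f)\MMM(\nu)}_{\rm tr}\,d\nu$ is a continuous seminorm on $\CCC(\tild G(\A),K)$.
\item Suppose that $f$ is also left $K$-invariant, with integrable left derivatives. (This holds for any $f\in C_c^\infty(\tild G(\A))$ once $K$ is small.) Then $\int_{\ii\bbb}\norm{\MMM(\nu)\RRR(\nu,f)}_{\rm tr}\,d\nu$ is finite, and the two products have the same trace.
\end{enumerate}
Both bounds persist if the trace norm is taken for each $\sigma$ separately and summed. Hence the spectral side converges absolutely and extends continuously to $\CCC(\tild G(\A),K)$.
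\end{theorem}

\begin{proof}
Let $m=\dim\bbb$, let $n$ be as in \eqref{inputs}, and put $a=2(m+1)n$. For each tuple in Lemma \ref{euler}, the numbers $s_p=\langle\nu,\beta_p^\vee\rangle$ are linear coordinates on $\ii\bbb$, and
\[ (\lambda_j+\norm\nu^2)^{-a}\ll\lambda_j^{-(m+1)n}\prod_{p=1}^m(1+|s_p|)^{-n}. \]
So that lemma and \eqref{inputs} give
\begin{equation}\label{finite}
\sum_j\dim\HHH_{P,j}\int_{\ii\bbb}\frac{\norm{\MMM(\nu)|_{\HHH_{P,j}}}}{(\lambda_j+\norm\nu^2)^{a}}\,d\nu
\ll\sum_j\lambda_j^{-n}\dim\HHH_{P,j}<\infty.
\end{equation}

Let $\Pi_j$ be the orthogonal projection onto $\HHH_{P,j}$. It commutes with $\MMM(\nu)$. By \eqref{equivariant}, $\RRR(\nu,f)$ vanishes on the orthogonal complement of $\HHH_P^K$. Integration by parts in \eqref{equivariant} gives $\RRR(\nu,f)\pi_{P,\nu}(\square^a)=\RRR(\nu,f*D)$, where $D$ has degree at most $2a$ and depends only on $a$ and $\omega$. Hence
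\[ \norm{\RRR(\nu,f)\Pi_j}\ll\norm f_{2a}\,(\lambda_j+\norm\nu^2)^{-a}. \]
The trace norm of an operator is at most its rank times its norm. So \eqref{finite} yields
\[ \sum_j\int_{\ii\bbb}\norm{\RRR(\nu,f)\MMM(\nu)\Pi_j}_{\rm tr}\,d\nu\ll\norm f_{2a}, \]
which proves (1).

For (2), use \eqref{equivariant} on the left, together with the fact that $M_{P|\tild wP}(0)$ is unitary and respects $j$. The image of $\RRR(\nu,f)$ then lies in $\HHH_P^K$, and $\norm{\Pi_j\RRR(\nu,f)}\ll_f(\lambda_j+\norm\nu^2)^{-a}$. So \eqref{finite} applies again. Both traces equal $\sum_j\trace(\MMM(\nu)\Pi_j\RRR(\nu,f)\Pi_j)$. The statement about $\sigma$ holds because we have estimated block by block and $\RRR(\nu,f)$ permutes the $\sigma$-isotypic subspaces.
\end{proof}

By Theorems \ref{geom} and \ref{spec} and density, the twisted trace formula of \cite{LW} holds for every $f\in\CCC(\tild G(\A),K)$.

\begin{thebibliography}{FL11b}

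\bibitem[A78]{A78} J. Arthur, \emph{A trace formula for reductive groups I: terms associated to classes in $G(\Q)$}, Duke Math. J. \textbf{45} (1978), 911--952.

\bibitem[A81]{A81} J. Arthur, \emph{The trace formula in invariant form}, Ann. of Math. \textbf{114} (1981), 1--74.

\bibitem[Car]{Car} P. Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math. \textbf{33}, part 1 (1979), 111--155.

\bibitem[FL11a]{FL11a} T. Finis and E. Lapid, \emph{On the continuity of Arthur's trace formula: the semisimple terms}, Compos. Math. \textbf{147} (2011), 784--802.

\bibitem[FL11b]{FL11b} T. Finis and E. Lapid, \emph{On the spectral side of Arthur's trace formula---combinatorial setup}, Ann. of Math. \textbf{174} (2011), 197--223.

\bibitem[FL16]{FL16} T. Finis and E. Lapid, \emph{On the continuity of the geometric side of the trace formula}, Acta Math. Vietnam. \textbf{41} (2016), 425--455; arXiv:1512.08753.

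\bibitem[FLM]{FLM} T. Finis, E. Lapid and W. M\"uller, \emph{On the spectral side of Arthur's trace formula---absolute convergence}, Ann. of Math. \textbf{174} (2011), 173--195.

\bibitem[HC]{HC} Harish-Chandra, \emph{Spherical functions on a semisimple Lie group I}, Amer. J. Math. \textbf{80} (1958), 241--310.

\bibitem[LW]{LW} J.-P. Labesse and J.-L. Waldspurger, \emph{La formule des traces tordue d'apr\`es le Friday Morning Seminar}, CRM Monograph Series 31, Amer. Math. Soc., 2013; arXiv:1204.2888.

\bibitem[MoW]{MoW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[M98]{Mu98} W. M\"uller, \emph{The trace class conjecture in the theory of automorphic forms II}, Geom. Funct. Anal. \textbf{8} (1998), 315--355.

\bibitem[M02]{Mu02} W. M\"uller, \emph{On the spectral side of the Arthur trace formula}, Geom. Funct. Anal. \textbf{12} (2002), 669--722.

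\bibitem[MW]{MW} W. M\"uller and S. Wakatsuki, \emph{On the absolute convergence of the spectral side of the twisted trace formula}, arXiv:2607.18870 (2026).

\bibitem[Par]{Par} A. Parab, \emph{Absolute convergence of the twisted Arthur--Selberg trace formula}, Math. Z. \textbf{292} (2019); arXiv:1710.08885.

\bibitem[Wak]{Wak} S. Wakatsuki, \emph{On the continuity of the geometric side of the twisted trace formula}, arXiv:2611.19744 (2026).

\end{thebibliography}

\end{document}
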